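\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,numbers]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{fullpage}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\begin{document}
\title{A short proof of stationarity and ergodicity for some\\
Markov chains in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of \citet{Truquet}: under drift and small
set conditions with random coefficients, a Markov chain in a stationary
environment has a stationary version, which is unique in law and is ergodic
whenever the environment is. The proof needs no coupling, no return times and
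no use of Birkhoff's theorem. We consider the asymptotic total variation
distance between two sequences of backward iterations. A transition cannot
increase this random variable, so by stationarity it cannot decrease it either,
and the small set condition then forces it to vanish. The drift condition
serves only to give tightness. The multi-step version of the theorem follows in
a few lines.
\end{abstract}

\section{Introduction}

Consider a family $(P_x)_{x\in F}$ of Markov kernels on a Polish space $E$,
indexed by a second Polish space $F$, together with an $F$-valued process
$X=(X_t)_{t\in\Z}$. An $E$-valued process $(Y_t)_{t\in\Z}$ is a Markov chain in
the random environment $X$ if, for every Borel set $A\in\mathcal{B}(E)$,
\begin{equation}\label{model}
\P\left(Y_t\in A\mid X,Y_{t-1},Y_{t-2},\ldots\right)=P_{X_{t-1}}(Y_{t-1},A),
\quad t\in\Z.
\end{equation}
By a \emph{stationary solution} we mean a stationary process
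$((Y_t,X_t))_{t\in\Z}$ that satisfies (\ref{model}) and in which $X$ has the
prescribed law.

Such chains were studied on countable spaces by \citet{Cogburn} and under
Doeblin type conditions by \citet{Kifer}. \citet{Lovas} treated drift and small
set conditions under a contractivity assumption in the mean. \citet{Truquet}
then obtained existence, uniqueness and ergodicity of a stationary solution
when all level sets of the drift function are small, assuming only logarithmic
moments and almost sure contractivity. His proof couples two copies of the
chain, selects by Birkhoff's theorem a sequence of well separated times at which
the environment is favourable, and bounds exponential moments of the return
times of the subsampled pair to a small set. Ergodicity comes from a mixing
estimate along a further sequence of random times. The later work of
\citet{LT} on mixing rates relies on this theorem, and \citet{LRT} reach the
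same conclusion under different hypotheses, again by coupling. For homogeneous
chains, \citet{HM} avoid coupling by means of a weighted total variation norm,
but in a random environment the weight has to vary with the environment.

The work closest to ours is that of \citet[Section 3]{GR}. They replace drift by
tightness, and return times by a one-step inequality for coupling
probabilities. They iterate this inequality over successive blocks, with a
different small set and random mapping representation on each block. This
gives convergence of the annealed laws to an invariant law, when the
minorizing measure on each small set does not vary with the environment. The
use of tightness is their idea, and our Lemma \ref{step} is a coupling-free
form of their inequality.

Our observation is that the inequality need not be iterated at all. We apply it
\emph{once}, to the upper limit $D$ of the distances between two sequences of
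backward iterations. If $\theta$ is the shift of the environment, then
$D\circ\theta\leq D$, hence $D\circ\theta=D$ almost surely. The inequality is
compatible with this equality only if $D=0$. No lower bound on the minorization
constant is required, so there are no favourable times to select. Existence and
uniqueness both come from this one argument.

The other ingredients are known, and we prove them for completeness. Invariant
random measures are built from backward iterations as in \citet{Kifer}. The
series in Lemma \ref{drift} is the one used by \citet{Brandt} and
\citet{Truquet}, and the passage from random measures to processes is the
standard one, also found in \citep{Truquet}. Deriving ergodicity from
uniqueness is a classical extremality argument, used in this setting by
\citet{DNT}. That a subinvariant function is invariant is folklore in ergodic
theory. Limits of total variation distances are also central in \citet{vH},
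where the stationary chain is given in advance.

Section \ref{S2} states the theorem and Section \ref{S3} its multi-step
version. Section \ref{S4} contains an autoregressive example. All proofs are
collected in Section \ref{S5}.

\section{Assumptions and ergodic theorem}\label{S2}

Throughout, $(x,y)\mapsto P_x(y,A)$ is measurable for each
$A\in\mathcal{B}(E)$, and $\log^+u=\log\max(u,1)$. The hypotheses are those of
\citep{Truquet}.

\begin{description}
\item[A1] The environment $X$ is stationary.
\item[A2] For some measurable functions $V:E\to(0,\infty)$ and
$\lambda,b:F\to[0,\infty)$, we have $P_xV\leq\lambda(x)V+b(x)$ for every
$x\in F$. The variables $\log^+\lambda(X_0)$ and $\log^+b(X_0)$ are integrable,
and
\begin{equation}\label{contract}
\limsup_{n\to\infty}\Lambda_n^{1/n}<1\mbox{ a.s.},\quad\mbox{where }
\Lambda_n=\prod_{i=1}^n\lambda(X_{-i}),\quad\Lambda_0=1.
\end{equation}
\item[A3] There are a measurable function $\eta:(0,\infty)\times F\to(0,1)$ and
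probability kernels $\nu_R$, $R>0$, from $F$ to $E$ such that
$$P_x(y,\cdot)\geq\eta(R,x)\,\nu_R(x,\cdot)\quad
\mbox{whenever }x\in F\mbox{ and }V(y)\leq R.$$
\end{description}

\begin{theo}[\citet{Truquet}, Theorem 1]\label{main}
Under {\bf A1-A3}, equation (\ref{model}) has a stationary solution, and all
stationary solutions have the same law. This solution is ergodic whenever $X$
is ergodic.
\end{theo}

\paragraph{Notes}
\begin{enumerate}
\item The proof uses {\bf A2} only to show that, for some $z\in E$,
\begin{equation}\label{tightz}
\lim_{R\to\infty}\limsup_{n\to\infty}\,
\left[\delta_zP_{X_{-n}}\cdots P_{X_{-1}}\right](V>R)=0\quad\mbox{a.s.}
\end{equation}
The theorem therefore holds under {\bf A1}, {\bf A3} and (\ref{tightz}), with
any measurable $V:E\to(0,\infty)$. Its uniqueness and ergodicity statements
need only {\bf A1} and {\bf A3}.
\item Under {\bf A1-A3}, the proof also shows that, for every $z$, the measures
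in (\ref{tightz}) converge almost surely in total variation to the conditional
law of $Y_0$ given $X$. The coupling in \citep{Truquet} yields, as an
intermediate step, an exponential bound with random constants for this
convergence. That bound is not part of Theorem \ref{main}, and our argument
does not give it.
\end{enumerate}

\section{Extension to multi-step conditions}\label{S3}

The drift and small set conditions may hold only for a product of $p$ kernels,
where $p\geq1$ is a fixed integer.

\begin{description}
\item[A4] For some measurable functions $V:E\to(0,\infty)$ and
$\lambda,b:F^p\to(0,\infty)$,
$$P_{x_1}\cdots P_{x_p}V\leq\lambda(x_p,\ldots,x_1)V+b(x_p,\ldots,x_1),
\quad x_1,\ldots,x_p\in F.$$
The variables $\log^+\lambda(X_p,\ldots,X_1)$ and $\log^+b(X_p,\ldots,X_1)$
are integrable, and
$$\limsup_{n\to\infty}\prod_{k=0}^{n-1}
\lambda\left(X_{-kp-1},\ldots,X_{-(k+1)p}\right)^{1/n}<1\quad\mbox{a.s.}$$
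\item[A5] Assumption {\bf A3} holds for the kernels $P_{x_1}\cdots P_{x_p}$,
indexed by $F^p$.
\end{description}

\begin{theo}[\citet{Truquet}, Theorem 2]\label{main2}
The conclusions of Theorem \ref{main} remain valid under {\bf A1} and
{\bf A4-A5}.
\end{theo}

\section{Example of an autoregressive process}\label{S4}

Condition (\ref{tightz}) can sometimes be checked directly. Take $E=\R$ and
\begin{equation}\label{ar}
Y_t=g(X_{t-1},Y_{t-1})+\varepsilon_t,\qquad|g(x,y)|\leq\lambda(x)|y|+b(x),
\end{equation}
where $g,\lambda,b$ are measurable, $\lambda,b\geq0$, and the $\varepsilon_t$
are i.i.d.\ with density $f$ and independent of $X$. The associated kernels are
$P_x(y,A)=\int_Af(u-g(x,y))\,du$.

\begin{prop}\label{example}
Assume {\bf A1}, (\ref{contract}) and
$\E\log^+b(X_0)+\E\log^+|\varepsilon_0|<\infty$. If $f$ is bounded away from
zero on compact sets, then the conclusions of Theorem \ref{main} hold for these
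kernels.
\end{prop}

\paragraph{Note.} This covers the threshold model of
\citep[Proposition 1]{Truquet}, with a logarithmic moment for the noise in
place of a first moment.

\section{Proofs of the results}\label{S5}

Assumption {\bf A1} is in force from now on. We take for $\P$ the law of $X$ on
$\Omega=F^{\Z}$. It is preserved by the invertible shift
$(\theta\omega)_t=\omega_{t+1}$. The probability measures on $E$ form a complete
metric space for the total variation distance
$d(\mu,\mu')=\sup_{A\in\mathcal{B}(E)}|\mu(A)-\mu'(A)|$.

A \emph{random measure} is a probability kernel $\omega\mapsto\mu_\omega$ from
$\Omega$ to $E$, and equalities between random measures are understood almost
surely. The map $\omega\mapsto d(\mu_\omega,\mu'_\omega)$ is measurable, because
the supremum can be restricted to a countable algebra generating
$\mathcal{B}(E)$. Define an operator $T$ on random measures by
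$$(T\mu)_{\theta\omega}=\mu_\omega P_{\omega_0},\quad\mbox{so that}\quad
(T^n\mu)_\omega=\mu_{\theta^{-n}\omega}P_{\omega_{-n}}\cdots P_{\omega_{-1}}.$$
We call $\mu$ \emph{tight} if
$$h^\mu_R(\omega):=\limsup_{n\to\infty}\,(T^n\mu)_\omega(V>R)$$
tends to $0$ almost surely as $R\to\infty$. Thus (\ref{tightz}) says that the
constant random measure $\delta_z$ is tight. Every fixed point of $T$ is tight,
simply because $V$ is finite.

\subsection{Effect of one transition}

\begin{lem}\label{step}
Assume {\bf A3}. For $x\in F$, $R>0$ and probability measures $\mu,\mu'$ on
$E$, we have, with $\eta=\eta(R,x)$,
\begin{align}
d(\mu P_x,\mu'P_x)&\leq d(\mu,\mu'),\label{weak}\\
d(\mu P_x,\mu'P_x)&\leq(1-\eta)\,d(\mu,\mu')
+\eta\left[\mu(V>R)+\mu'(V>R)\right].\label{strict}
\end{align}
\end{lem}

\paragraph{Proof of Lemma \ref{step}}
Let $\mu-\mu'=\alpha-\alpha'$ be the Jordan decomposition. Then
$\alpha\leq\mu$, $\alpha'\leq\mu'$, and both $\alpha$ and $\alpha'$ have mass
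$d(\mu,\mu')$. Hence $c=\min\{\alpha(V\leq R),\alpha'(V\leq R)\}$ satisfies
$$c\geq0,\qquad c\geq d(\mu,\mu')-\mu(V>R)-\mu'(V>R).$$
By {\bf A3}, both $\alpha P_x$ and $\alpha'P_x$ dominate
$c\eta\,\nu_R(x,\cdot)$. Subtracting this common part leaves two nonnegative
measures of mass $d(\mu,\mu')-c\eta$ whose difference is $\mu P_x-\mu'P_x$.
Therefore $d(\mu P_x,\mu'P_x)\leq d(\mu,\mu')-c\eta$, and the two lower bounds
on $c$ give the two inequalities. $\square$

\subsection{Convergence of the backward iterations}

The next proposition is the heart of the proof.

\begin{prop}\label{key}
Assume {\bf A3}. If $\mu$ and $\mu'$ are tight random measures, then
$$D(\omega):=\lim_{N\to\infty}\sup_{m,n\geq N}
d\left((T^m\mu)_\omega,(T^n\mu')_\omega\right)=0\quad\mbox{a.s.}$$
\end{prop}

\paragraph{Proof of Proposition \ref{key}}
Apply Lemma \ref{step} with $x=\omega_0$ to $(T^m\mu)_\omega$ and
$(T^n\mu')_\omega$. Their images under $P_{\omega_0}$ are
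$(T^{m+1}\mu)_{\theta\omega}$ and $(T^{n+1}\mu')_{\theta\omega}$. Taking upper
limits as $m,n\to\infty$ gives, for all $\omega$ and $R$,
\begin{align*}
D(\theta\omega)&\leq D(\omega),\\
D(\theta\omega)&\leq\left(1-\eta(R,\omega_0)\right)D(\omega)
+\eta(R,\omega_0)\left[h^\mu_R(\omega)+h^{\mu'}_R(\omega)\right].
\end{align*}
The bounded variables $D\circ\theta$ and $D$ have the same expectation, so the
first inequality is almost surely an equality. Wherever it is, the second
inequality reduces, after division by $\eta(R,\omega_0)>0$, to
$D\leq h^\mu_R+h^{\mu'}_R$. Now let $R\to\infty$. $\square$

\begin{cor}\label{fixed}
Under {\bf A3}, the operator $T$ has at most one fixed point. If $\mu$ is
tight, then $T^n\mu$ converges almost surely in total variation to a fixed
point.
\end{cor}

\paragraph{Proof of Corollary \ref{fixed}}
Fixed points are tight, so any two coincide by Proposition \ref{key}. If $\mu$
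is tight, the same proposition with $\mu'=\mu$ shows that $(T^n\mu)_\omega$ is a
Cauchy sequence outside a measurable null set. Let $\pi_\omega$ be its limit,
and put $\pi_\omega=\mu_\omega$ on the null set. Then $\pi$ is a random
measure. By (\ref{weak}), we may let $n\to\infty$ in
$(T^{n+1}\mu)_{\theta\omega}=(T^n\mu)_\omega P_{\omega_0}$, which gives
$\pi=T\pi$. $\square$

\subsection{Control of the tails}

\begin{lem}\label{drift}
Under {\bf A2}, the random measure $\delta_z$ is tight for every $z\in E$.
\end{lem}

\paragraph{Proof of Lemma \ref{drift}}
Iterating the drift inequality gives, for every $n$,
$$\delta_zP_{X_{-n}}\cdots P_{X_{-1}}V\leq
M:=V(z)\sup_{k\geq0}\Lambda_k+\sum_{i\geq1}\Lambda_{i-1}b(X_{-i}).$$
For each $a>0$, we have
$\sum_{i\geq1}\P(\log^+b(X_{-i})>ai)\leq a^{-1}\E\log^+b(X_0)<\infty$. By the
Borel-Cantelli lemma, $\log^+b(X_{-i})=o(i)$ a.s. Since $\Lambda_i$ decays
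exponentially a.s.\ by (\ref{contract}), $M$ is a.s.\ finite. Markov's
inequality gives $h^{\delta_z}_R\leq M/R$. $\square$

\subsection{Proof of Theorem \ref{main}}\label{process}

By Lemma \ref{drift} and Corollary \ref{fixed}, $T$ has exactly one fixed point
$\pi$. The rest of the proof uses only this fact and {\bf A1}. We regard
solutions as laws on $\Omega\times E^{\Z}$, with coordinates $X$ and $Y$.

\paragraph{Existence.}
For $s\leq t$, prescribe the law of $(X,Y_s,\ldots,Y_t)$ to be
\begin{equation}\label{fdd}
\P(d\omega)\,\pi_{\theta^s\omega}(dy_s)\,P_{\omega_s}(y_s,dy_{s+1})\cdots
P_{\omega_{t-1}}(y_{t-1},dy_t).
\end{equation}
These laws are consistent, because
$\pi_{\theta^s\omega}P_{\omega_s}=\pi_{\theta^{s+1}\omega}$ a.s. By
Kolmogorov's extension theorem they define a law $\Q$ on $\Omega\times E^{\Z}$.
Replacing $\omega$ by $\theta\omega$ turns the kernels in (\ref{fdd}) for
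$(s,t)$ into those for $(s+1,t+1)$ and preserves $\P$, so $\Q$ is stationary.
Finally, (\ref{fdd}) gives
$\Q(Y_t\in A\mid X,Y_s,\ldots,Y_{t-1})=P_{X_{t-1}}(Y_{t-1},A)$ for all $s<t$,
and (\ref{model}) follows as $s\to-\infty$.

\paragraph{Uniqueness.}
Given any stationary solution, let $\mu_X$ be a regular conditional law of $Y_0$
given $X$. By stationarity, $\mu_{\theta^sX}$ is a conditional law of $Y_s$
given $X$. By (\ref{model}), the law of $(X,Y_s,\ldots,Y_t)$ is then
(\ref{fdd}) with $\mu$ in place of $\pi$. In particular, $\mu_XP_{X_0}$ and
$\mu_{\theta X}$ are both conditional laws of $Y_1$ given $X$, so they agree
a.s. Thus $T\mu=\mu$. It follows that $\mu=\pi$ and that the solution has law
$\Q$.

\paragraph{Ergodicity.}
Suppose that $X$ is ergodic, and let $I\subset\Omega\times E^{\Z}$ be a
shift-invariant event with $\Q(I)>0$. We check that $\Q_I=\Q(\cdot\mid I)$ is a
stationary solution. It is stationary because $I$ is invariant. Its
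$X$-marginal is $\theta$-invariant and absolutely continuous with respect to
$\P$. The density is then $\theta$-invariant, hence constant, so this marginal
is $\P$.

To verify (\ref{model}), put $\mathcal{G}_t=\sigma(X,Y_t,Y_{t-1},\ldots)$. The
number $\E_{\Q}\left|\mathbf{1}_I-\Q(I\mid\mathcal{G}_t)\right|$ does not depend
on $t$, by invariance of $\Q$ and $I$. It tends to $0$ as $t\to\infty$, by
martingale convergence. So it vanishes, and $I$ belongs to every
$\mathcal{G}_t$ up to a null set. For $G\in\mathcal{G}_{t-1}$, equation
(\ref{model}) under $\Q$ therefore gives
$$\Q\left(I\cap G\cap\{Y_t\in A\}\right)
=\E_{\Q}\left[\mathbf{1}_{I\cap G}\,P_{X_{t-1}}(Y_{t-1},A)\right].$$
After division by $\Q(I)$, this is (\ref{model}) under $\Q_I$. By uniqueness
$\Q_I=\Q$, whence $\Q(I)=\Q_I(I)=1$. $\square$

\subsection{Proof of Theorem \ref{main2}}

The blocks $(X_{kp},\ldots,X_{kp+p-1})$, $k\in\Z$, form a stationary
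environment in $F^p$. Assumptions {\bf A4-A5} are exactly {\bf A2-A3} for this
environment and the kernels $P_{x_1}\cdots P_{x_p}$. When $(F^p)^{\Z}$ is
identified with $\Omega$, the corresponding shift and operator are $\theta^p$
and $T^p$. By Lemma \ref{drift} and Corollary \ref{fixed}, $T^p$ has exactly one
fixed point $\pi$. Since $T\pi$ is also fixed by $T^p$, we get $T\pi=\pi$.
Conversely, every fixed point of $T$ is fixed by $T^p$. Hence $T$ has exactly one
fixed point, and Subsection \ref{process} applies unchanged. $\square$

\subsection{Proof of Proposition \ref{example}}

Take $V(y)=1+|y|$. Then {\bf A3} holds with $\nu_R(x,\cdot)$ uniform on $[0,1]$
and
$$\eta(R,x)=\inf\left\{f(u):|u|\leq1+\lambda(x)R+b(x)\right\}\in(0,1/2].$$
On a probability space carrying $X$ and the noise, start (\ref{ar}) from $0$ at
time $-n$ and call $Z_n$ its value at time $0$. The conditional law of $Z_n$
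given $X$ is $\delta_0P_{X_{-n}}\cdots P_{X_{-1}}$, and
$$|Z_n|\leq W:=\sum_{i\geq1}\Lambda_{i-1}
\left(b(X_{-i})+|\varepsilon_{1-i}|\right).$$
As in Lemma \ref{drift}, $W$ is a.s.\ finite. The upper limit in
(\ref{tightz}), with $z=0$, is at most $\P(1+W>R\mid X)$, which tends to $0$
a.s.\ as $R\to\infty$. Corollary \ref{fixed} and Subsection \ref{process}
complete the proof. $\square$

\begin{thebibliography}{11}

\bibitem[Brandt(1986)]{Brandt}
A.~Brandt.
\newblock The stochastic equation $Y_{n+1}=A_nY_n+B_n$ with stationary
coefficients.
\newblock \emph{Advances in Applied Probability}, 18:211--220, 1986.

\bibitem[Cogburn(1984)]{Cogburn}
R.~Cogburn.
\newblock The ergodic theory of Markov chains in random environments.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte
Gebiete}, 66:109--128, 1984.

\bibitem[Doukhan et~al.(2023)]{DNT}
P.~Doukhan, M.~H. Neumann, and L.~Truquet.
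\newblock Stationarity and ergodic properties for some observation-driven
models in random environments.
\newblock \emph{Annals of Applied Probability}, 33(6B), 2023. arXiv:2007.07623.

\bibitem[Gerencs\'er and R\'asonyi(2020)]{GR}
B.~Gerencs\'er and M.~R\'asonyi.
\newblock Invariant measures for multidimensional fractional stochastic
volatility models.
\newblock arXiv:2002.04832, 2020.

\bibitem[Hairer and Mattingly(2008)]{HM}
M.~Hairer and J.~C. Mattingly.
\newblock Yet another look at Harris' ergodic theorem for Markov chains.
\newblock arXiv:0810.2777, 2008.

\bibitem[Kifer(1996)]{Kifer}
Y.~Kifer.
\newblock Perron-Frobenius theorem, large deviations, and random perturbations
in random environments.
\newblock \emph{Mathematische Zeitschrift}, 222:677--698, 1996.

\bibitem[Lovas and R\'asonyi(2021)]{Lovas}
A.~Lovas and M.~R\'asonyi.
\newblock Markov chains in random environment with applications in queuing
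theory and machine learning.
\newblock \emph{Stochastic Processes and their Applications}, 137:294--326,
2021.

\bibitem[Lovas et~al.(2025)]{LRT}
A.~Lovas, M.~R\'asonyi, and L.~Truquet.
\newblock Sharp mixing rates for Markov chains on general spaces with unbounded
random environments.
\newblock arXiv:2512.15104, 2025.

\bibitem[Lovas and Truquet(2025)]{LT}
A.~Lovas and L.~Truquet.
\newblock Mixing properties of some Markov chains models in random
environments.
\newblock arXiv:2509.16118, 2025.

\bibitem[Truquet(2021)]{Truquet}
L.~Truquet.
\newblock Ergodic properties of some Markov chains models in random
environments.
\newblock arXiv:2108.06211, 2021.

\bibitem[van Handel(2009)]{vH}
R.~van Handel.
\newblock The stability of conditional Markov processes and Markov chains in
random environments.
\newblock \emph{Annals of Probability}, 37:1876--1925, 2009. arXiv:0801.4366.

\end{thebibliography}
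\end{document}
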